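\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\E{\mathbb{E}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}
\newcommand\bH{\mathbb{H}}
\newcommand\bD{\mathbb{D}}
\newcommand\bS{\mathbb{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\frH{\mathfrak{H}}

\title{On the H\"older--Besov regularity of stochastic parabolic equations on bounded Lipschitz domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cioica, Kim, Lee and Lindner proved that the elements of the stochastic parabolic weighted Sobolev spaces $\frH^{\gamma,q}_{p,\theta}(\cO,T)$ on a bounded Lipschitz domain have H\"older continuous paths in the Besov spaces $B^\alpha_{\tau,\tau}(\cO)$, $1/\tau=\alpha/d+1/p$. We give a short proof which works directly on the boundary layers defining the weighted norms. Regularity in time comes from one operator identity, and regularity in space from H\"older's inequality and a geometric series. No wavelets, extension operators or boundary flattening are needed. The result is obtained for all real $\gamma$ and all $p,q\geq2$. We also shorten the accompanying $L_q(L_p)$-solvability theory and remove two of its assumptions on the data.
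\end{abstract}

\section{Introduction}

Let $\cO\subseteq\bR^d$ be a bounded Lipschitz domain, let $T\in(0,\infty)$, and let $w^1,w^2,\ldots$ be independent Wiener processes. Consider the equation
\begin{equation}\label{eq:main}
du=(a^{ij}u_{x^ix^j}+f)\,dt+g^k\,dw^k_t,\qquad u(0,\cdot)=0,
\end{equation}
on $\cO$ with zero Dirichlet boundary condition. Derivatives of its solution may be unbounded near $\partial\cO$, and existence theory is therefore carried out in Krylov's weighted spaces $\frH^{\gamma,q}_{p,\theta}(\cO,T)$; see \cite{Kry2000,Kry2001,Kim2014}. The rate of nonlinear approximation in $L_p(\cO)$, on the other hand, is governed by the scale
\begin{equation}\label{scale}\tag{$\ast$}
B^\alpha_{\tau,\tau}(\cO),\qquad \frac1\tau=\frac\alpha d+\frac1p,\qquad\alpha>0;
\end{equation}
see \cite{DeV1998}. Building on \cite{CDK2011}, Cioica, Kim, Lee and Lindner \cite{CKLL} connected the two by the estimate
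\begin{equation}\label{eq:goal}
\E\|u\|^q_{C^\kappa([0,T];B^\alpha_{\tau,\tau}(\cO))}\leq N\|u\|^q_{\frH^{\gamma,q}_{p,\theta}(\cO,T)},
\end{equation}
valid in an explicit range of $\alpha$ and $\kappa$ \cite[Theorem~7.4]{CKLL}. Our purpose is a simpler proof of this theorem (Theorem~\ref{thm:main} below) and of its consequences for \eqref{eq:main}. The argument of \cite{CKLL} has three parts, and we replace each of them.

The first part is a H\"older estimate in time \cite[Theorem~5.1]{CKLL}. There it is transferred from Krylov's theorems on $\bR^d_+$ and $\bR^d$ \cite{Kry2001}, by means of two lemmas on bi-Lipschitz changes of variables and an induction over $\gamma\in\bN$. We prove it directly and do not use those theorems. The point is that the spaces containing $u$, its stochastic part and its drift belong to the scale of powers of a single operator. One identity for this operator bounds the increments of $u$.

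The second part is an embedding of weighted Sobolev spaces into \eqref{scale} \cite[Theorem~6.9]{CKLL}. Its proof uses complex interpolation, an extension operator, wavelet characterizations, local polynomial approximation and a covering lemma. We use only the definition of Besov spaces by differences. The piece of $u$ at distance $e^{-n}$ from $\partial\cO$ lives on a set of measure $O(e^{-n})$, and so do its differences. H\"older's inequality then leaves a geometric series.

These two parts give \eqref{eq:goal}. Apart from basic facts on Bessel potential spaces, the tools are Mikhlin's theorem, the Burkholder--Davis--Gundy inequality in $L_p$, and Sobolev's embedding on an interval.

The third part, needed only for the application to \eqref{eq:main}, is solvability for $q\geq p$ \cite[Theorems~4.2 and~4.4]{CKLL}. Here we rely, as \cite{CKLL} does, on Krylov's whole-space theory and on deterministic estimates for the Dirichlet problem. A translation argument replaces the multilinear estimates and the interpolation in $q$. One reduction to the deterministic equation covers both theorems, without $H^\infty$-calculus or stochastic maximal regularity for the Dirichlet Laplacian.

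Sections~\ref{sec:WS} and~\ref{sec:StWS} introduce the spaces, and the latter also shows how to raise the regularity of a solution. Section~\ref{sec:solv} treats solvability. Sections~\ref{sec:Hoelder} and~\ref{sec:Besov} contain the estimates in time and in space, which are combined in Section~\ref{sec:HB}. A reader interested only in \eqref{eq:goal} may skip Subsection~\ref{subsec:lift} and Section~\ref{sec:solv}.

Let us comment on related work. Trading integrability against the small size of boundary layers is the idea of Dahlke and DeVore \cite{DD1997}, who apply it to wavelet coefficients, as do \cite{CDK2011,CKLL}; see also the dissertation \cite{Cio2014}. Closest in spirit to Section~\ref{sec:Besov} is the work of Hansen, Scharf and Schneider \cite{HSS}. They localize Kondratiev spaces of integer order on polyhedral domains and obtain sharp embeddings through refined localization Triebel--Lizorkin spaces; fractional orders are studied in \cite{HS}. Lemma~\ref{lem:split} is a splitting argument of the kind familiar from real interpolation. Three further devices are borrowed: moving functions far apart by translations \cite{Hor1960}, duality against the maximal function \cite{FS1971}, and subtracting a stochastic convolution to obtain a pathwise equation \cite{DPZ}. The last is used in \cite{CKLL} with the undamped integral $\int g^k\,dw^k$.

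\medskip
\noindent\textbf{Notation and Conventions.}
The $w^k$ are Wiener processes with respect to a complete filtration $(\mathcal F_t)$. For a Banach space $X$, $L_q(\Omega_T;X)$ is the space of predictable, $q$-integrable $X$-valued processes on $\Omega\times[0,T]$. We sum over repeated indices $i,j,k$. The symbol $\|\cdot\|_p$ is the norm of $L_p(\bR^d)$ or $L_p(\bR^d;\ell_2)$. Bounded operators on the former extend to the latter with the same norm. We write $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$ and $p'=p/(p-1)$. The space $\mathring W^1_p(\cO)$ is the closure of $C_0^\infty(\cO)$ in $W^1_p(\cO)$, and $W^{-1}_p(\cO)$ is the dual of $\mathring W^1_{p'}(\cO)$. The H\"older seminorm is $[\,\cdot\,]_{C^\kappa}$, and $\|\cdot\|_{C^\kappa}$ is its sum with the supremum norm. Constants $N$ may change from line to line, and $1/0:=\infty$. Theorem numbers in \cite{CKLL} refer to the arXiv version of January 2013.

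\section{Weighted Sobolev spaces}\label{sec:WS}

Let $G\subseteq\bR^d$ be a bounded domain and $\rho(x):=\operatorname{dist}(x,\partial G)$. Fix a smooth function $\psi\sim\rho$ with $|D^m\psi|\leq N(m)\rho^{1-m}$, and a non-negative $\zeta\in C_0^\infty(\bR_+)$ with $\sum_{n\in\bZ}\zeta(e^nt)=1$ for $t>0$. The functions $\zeta_n:=\zeta(e^n\psi)\in C_0^\infty(G)$ satisfy
\[
\sum_n\zeta_n=1\ \text{ on }G,\qquad \rho\sim e^{-n}\ \text{ on }\operatorname{supp}\zeta_n,\qquad |D^m\zeta_n|\leq N(m)e^{mn}.
\]
Their supports have bounded overlap. Since $G$ is bounded, $\zeta_n=0$ for $n$ less than some $n_0\in\bZ$. From now on $n$ ranges over $n\geq n_0$.

For $p\in(1,\infty)$ and $\gamma,\theta\in\bR$, the space $H^\gamma_{p,\theta}(G)$ consists of the distributions $u$ on $G$ for which
\begin{equation}\label{eq:norm}
\|u\|^p_{H^\gamma_{p,\theta}(G)}:=\sum_ne^{-n\theta}\|(\zeta_nu)(e^{-n}\cdot)\|^p_{H^\gamma_p}
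=\sum_ne^{-n(\gamma p+\theta-d)}\|\Lambda_n^\gamma(\zeta_nu)\|_p^p
\end{equation}
is finite. Here
\[
\Lambda_n:=(e^{2n}-\Delta)^{1/2},
\]
and the second equality is a change of variables. The same formula defines $H^\gamma_{p,\theta}(G;\ell_2)$. Scaling the familiar case $n=0$ gives
\begin{equation}\label{eq:Lambda}
\|\Lambda_n^{-s}v\|_p\leq e^{-ns}\|v\|_p\quad(s\geq0),\qquad \|Dv\|_p\leq N\|\Lambda_nv\|_p .
\end{equation}
In particular, the spaces $H^\gamma_{p,\theta}(G)$ decrease as $\gamma$ grows. The following basic properties are due to Lototsky \cite{Lot2000}. Only (i) enters the proof of \eqref{eq:goal}.

\begin{lemma}\label{lem:basic}
\textup{\textbf{(i)}} $H^\gamma_{p,\theta}(G)$ is a Banach space in which $C_0^\infty(G)$ is dense. Up to equivalent norms it does not depend on $\psi$ and $\zeta$, and $\|\psi^su\|_{H^\gamma_{p,\theta}(G)}\sim\|u\|_{H^\gamma_{p,\theta+sp}(G)}$ for $s\in\bR$.

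\noindent\textup{\textbf{(ii)}} For $m\in\bN_0$, $\|u\|^p_{H^m_{p,\theta}(G)}\sim\sum_{l\leq m}\int_G|\rho^lD^lu|^p\rho^{\theta-d}\,dx$.

\noindent\textup{\textbf{(iii)}} $D$ is bounded from $H^{\gamma+1}_{p,\theta-p}(G)$ to $H^\gamma_{p,\theta}(G)$.

\noindent\textup{\textbf{(iv)}} If $\zeta_n$ is replaced by $e^{-mn}D^m\zeta_n$ in \eqref{eq:norm}, the resulting sum is at most $N\|u\|^p_{H^\gamma_{p,\theta}(G)}$.
\end{lemma}

We reserve $\cO$ for a bounded Lipschitz domain. Thus, in balls of a fixed radius around its boundary points and in suitable coordinates, $\cO$ is given by $x^1>\mu(x')$, where $\mu$ has Lipschitz constant at most $K_0$. Near such a point $x^1-\mu(x')\leq(1+K_0)\rho(x)$. A finite covering and Fubini's theorem therefore give
\begin{equation}\label{eq:layer}
|\operatorname{supp}\zeta_n|\leq Ne^{-n}\qquad\text{if }G=\cO.
\end{equation}

\section{Stochastic parabolic weighted Sobolev spaces and SPDEs}\label{sec:StWS}

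\subsection{The spaces}

Let $p,q\in[2,\infty)$. Put $\bH^{\gamma,q}_{p,\theta}(G,T):=L_q(\Omega_T;H^\gamma_{p,\theta}(G))$, and define $\bH^{\gamma,q}_{p,\theta}(G,T;\ell_2)$ likewise. We omit $G$, $T$ and $\ell_2$ from norms when no confusion can arise.

\begin{defn}\label{def:H}
A distribution-valued process $u$ belongs to $\frH^{\gamma,q}_{p,\theta}(G,T)$ if $u\in\bH^{\gamma,q}_{p,\theta-p}(G,T)$, if
\[
u(0)\in U^{\gamma,q}_{p,\theta}(G):=L_q(\Omega,\mathcal F_0;H^{\gamma-2/q}_{p,\theta-p+2p/q}(G)),
\]
and if there are $\bD u\in\bH^{\gamma-2,q}_{p,\theta+p}(G,T)$ and $\bS u\in\bH^{\gamma-1,q}_{p,\theta}(G,T;\ell_2)$ with $du=\bD u\,dt+\bS^ku\,dw^k_t$. This means that, for each $\varphi\in C_0^\infty(G)$, almost surely and for all $t\in[0,T]$,
\[
(u(t),\varphi)=(u(0),\varphi)+\int_0^t(\bD u(s),\varphi)\,ds+\int_0^t(\bS^ku(s),\varphi)\,dw^k_s .
\]
The norm of $u$ is the sum of the norms of $u$, $u(0)$, $\bD u$ and $\bS u$ in these four spaces.
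\end{defn}

By Lemma~\ref{lem:basic}(i), this agrees with \cite[Definition~3.2]{CKLL}. We abbreviate
\[
R(u):=\|u\|^q_{\bH^{\gamma,q}_{p,\theta-p}}+\|\bD u\|^q_{\bH^{\gamma-2,q}_{p,\theta+p}}+\|\bS u\|^q_{\bH^{\gamma-1,q}_{p,\theta}} .
\]

We shall use the Burkholder--Davis--Gundy inequality in $L_p(S)$, where $S$ is a $\sigma$-finite measure space \cite[Section~3]{NVW2007}. For $\phi\in L_q(\Omega_T;L_p(S;\ell_2))$ it reads
\begin{equation}\label{eq:BDG}
\begin{aligned}
\E\Big\|\int_0^T\phi^k\,dw^k_s\Big\|^q_{L_p(S)}
&\leq N\,\E\Big\|\Big(\int_0^T|\phi|^2_{\ell_2}\,ds\Big)^{1/2}\Big\|^q_{L_p(S)}\\
&\leq N\,\E\Big(\int_0^T\|\phi\|^2_{L_p(S;\ell_2)}\,ds\Big)^{q/2},
\end{aligned}
\end{equation}
with $N=N(p,q)$; the second step is Minkowski's inequality. Formula \eqref{eq:norm} identifies $H^\gamma_{p,\theta}(G)$ with a closed subspace of $L_p(\bZ\times\bR^d)$. Hence \eqref{eq:BDG} applies to stochastic integrals in $H^\gamma_{p,\theta}(G)$.

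\subsection{Raising the regularity of a solution}\label{subsec:lift}

Whenever \eqref{eq:main} is discussed, $a^{ij}=a^{ji}$ are predictable and independent of $x$, and $\delta_0|\xi|^2\leq a^{ij}\xi^i\xi^j\leq K|\xi|^2$ for some $\delta_0,K>0$. The equation is understood as in Definition~\ref{def:H}.

\begin{thm}\label{thm:lift}
Let $2\leq p\leq q<\infty$ and $\gamma,\gamma_0,\theta\in\bR$. Suppose that $u\in\bH^{\gamma_0,q}_{p,\theta-p}(G,T)$ solves \eqref{eq:main} with $f\in\bH^{\gamma,q}_{p,\theta+p}(G,T)$ and $g\in\bH^{\gamma+1,q}_{p,\theta}(G,T;\ell_2)$. Then $u\in\frH^{\gamma+2,q}_{p,\theta}(G,T)$ and
\[
\|u\|_{\frH^{\gamma+2,q}_{p,\theta}}\leq N\big(\|u\|_{\bH^{\gamma_0,q}_{p,\theta-p}}+\|f\|_{\bH^{\gamma,q}_{p,\theta+p}}+\|g\|_{\bH^{\gamma+1,q}_{p,\theta}}\big).
\]
\end{thm}

We need Krylov's theorem on the whole space \cite[Theorem~2.1]{Kry2000}. Let $2\leq p\leq q<\infty$, $f\in L_q(\Omega_T;L_p)$ and $g\in L_q(\Omega_T;H^1_p(\ell_2))$. Then \eqref{eq:main} on $\bR^d$ has exactly one solution $v$ in $L_q(\Omega_T;L_p)$. It belongs to $L_q(\Omega_T;H^2_p)$, and
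\begin{equation}\label{eq:Krylov}
\E\int_0^T\|\Delta v\|_p^q\,dt\leq N\,\E\int_0^T\big(\|f\|^p_p+\|g\|^p_{H^1_p(\ell_2)}\big)^{q/p}dt .
\end{equation}
This estimate implies its own $\ell_p$-valued version.

\begin{lemma}\label{lem:translate}
If $v_n$ is the solution on $\bR^d$ with data $f_n,g_n$ as above, then
\[
\E\int_0^T\Big(\sum_n\|\Delta v_n\|_p^p\Big)^{q/p}dt\leq N\,\E\int_0^T\Big(\sum_n\|f_n\|_p^p+\sum_n\|g_n\|^p_{H^1_p(\ell_2)}\Big)^{q/p}dt .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that there are finitely many $n$. For scalar or $\ell_2$-valued $\phi_n\in L_p$,
\[
\Big\|\sum_n\phi_n(\cdot-nLe_1)\Big\|_p^p\longrightarrow\sum_n\|\phi_n\|_p^p\qquad(L\to\infty).
\]
This is clear for compactly supported functions and follows in general by density. The coefficients do not depend on $x$, so $\sum_nv_n(\cdot-nLe_1)$ solves the equation whose data are the corresponding sums of translates. Apply \eqref{eq:Krylov} to it and let $L\to\infty$, using dominated convergence.
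\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
It suffices to treat $\gamma_0=\gamma+1$, since finitely many repetitions of this step give the general case. Put $c_n:=e^{-n(\gamma+1+(\theta-d)/p)}$. The process $v_n:=c_n\Lambda_n^\gamma(\zeta_nu)\in L_q(\Omega_T;L_p)$ solves the equation on $\bR^d$ with data
\[
f_n=c_n\Lambda_n^\gamma\big(\zeta_nf-2a^{ij}(u\,\zeta_{nx^i})_{x^j}+a^{ij}u\,\zeta_{nx^ix^j}\big),\qquad g_n=c_n\Lambda_n^\gamma(\zeta_ng).
\]
By \eqref{eq:Lambda} and $n\geq n_0$,
\begin{align*}
\|f_n\|_p&\leq c_n\|\Lambda_n^\gamma(\zeta_nf)\|_p+Nc_ne^n\sum_{m=1,2}\|\Lambda_n^{\gamma+1}(u\,e^{-mn}D^m\zeta_n)\|_p,\\
\|g_n\|_{H^1_p(\ell_2)}&\leq Nc_n\|\Lambda_n^{\gamma+1}(\zeta_ng)\|_p,\\
c_n\|\Lambda_n^{\gamma+2}(\zeta_nu)\|_p&\leq\|\Delta v_n\|_p+e^{2n}\|v_n\|_p\leq\|\Delta v_n\|_p+c_ne^n\|\Lambda_n^{\gamma+1}(\zeta_nu)\|_p .
\end{align*}
In \eqref{eq:norm}, $c_n^p$ is the weight of each of the spaces $H^{\gamma+2}_{p,\theta-p}$, $H^{\gamma+1}_{p,\theta}$ and $H^\gamma_{p,\theta+p}$, while $(c_ne^n)^p$ is the weight of $H^{\gamma+1}_{p,\theta-p}$. Lemmas~\ref{lem:translate} and~\ref{lem:basic}(iv) thus bound $\|u\|_{\bH^{\gamma+2,q}_{p,\theta-p}}$ as claimed. Lemma~\ref{lem:basic}(iii) then bounds $\bD u=a^{ij}u_{x^ix^j}+f$.
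\end{proof}

\section{Solvability of SPDEs within $\frH^{\gamma,q}_{p,d}(\cO,T)$}\label{sec:solv}

The next theorem contains \cite[Theorems~4.2 and~4.4]{CKLL}. Their additional assumptions $f\in\bH^{0,q}_{p,d}$ and $g\in\bH^{1,q}_{p,d-p}$ are not needed.

\begin{thm}\label{thm:solv}
There are constants $c=c(d,p,q,\delta_0,K)>0$ and $p_0=p_0(\cO)$, with $p_0>3$ if $d\geq3$ and $p_0>4$ if $d=2$, such that the following holds. Let $\gamma\geq0$ and $2\leq p\leq q<\infty$, and assume that
\[
\textup{(a)}\ \ K_0\leq c,\qquad\text{or}\qquad\textup{(b)}\ \ a^{ij}=\delta^{ij},\ d\geq2\text{ and }p<p_0 .
\]
Then, for all $f\in\bH^{\gamma,q}_{p,d+p}(\cO,T)$ and $g\in\bH^{\gamma+1,q}_{p,d}(\cO,T;\ell_2)$, Eq.~\eqref{eq:main} has a unique solution $u\in\frH^{\gamma+2,q}_{p,d}(\cO,T)$, and
\[
\|u\|_{\frH^{\gamma+2,q}_{p,d}}\leq N\big(\|f\|_{\bH^{\gamma,q}_{p,d+p}}+\|g\|_{\bH^{\gamma+1,q}_{p,d}}\big).
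\]
\end{thm}

Assumptions (a) and (b) enter only through a known deterministic estimate.

\begin{lemma}\label{lem:det}
Assume \textup{(a)} or \textup{(b)}. For $F\in L_q(0,T;W^{-1}_p(\cO))$, the weak solution $v\in L_2(0,T;\mathring W^1_2(\cO))$ of
\begin{equation}\label{eq:det}
v_t=a^{ij}(\omega,t)v_{x^ix^j}+F,\qquad v(0)=0,
\end{equation}
satisfies $\|v\|_{L_q(0,T;\mathring W^1_p)}\leq N\|F\|_{L_q(0,T;W^{-1}_p)}$, with $N$ independent of $\omega$.
\end{lemma}

\begin{proof}
In case (a) this is \cite[Theorem~8.1]{DK2011}, with $F$ written in divergence form. In case (b), let $-A$ be the Dirichlet Laplacian. The operator $A^{-1/2}:L_r(\cO)\to\mathring W^1_r(\cO)$ is bounded for $1<r<p_0$, with $p_0$ as stated; see \cite[Theorem~7.5]{JK1995} and \cite{She2005}. Taking $r=p'$ and dualizing, we see that $A^{-1/2}:W^{-1}_p(\cO)\to L_p(\cO)$ is bounded as well. Moreover, the maximal regularity operator $\mathcal Mh(t):=A\int_0^te^{-(t-s)A}h(s)\,ds$ is bounded on $L_q(0,T;L_p(\cO))$ \cite[Proposition~6.1]{Woo2007}. It remains to note that $v=A^{-1/2}\mathcal MA^{-1/2}F$.
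\end{proof}

To remove the noise, we damp it on each layer at the parabolic rate $e^{2n}$ of that layer.

\begin{lemma}\label{lem:OU}
Let $2\leq p\leq q<\infty$, $g\in\bH^{1,q}_{p,d}(\cO,T;\ell_2)$ and
\[
z_n(t):=\int_0^t\exp(-e^{2n}(t-s))\,\zeta_ng^k(s)\,dw^k_s .
\]
Then $\E\int_0^T\big(\sum_n\|\Lambda_nz_n\|_p^p\big)^{q/p}dt\leq N\|g\|^q_{\bH^{1,q}_{p,d}}$.
\end{lemma}

\begin{proof}
Put $h_n:=e^{-n}\Lambda_n(\zeta_ng)$ and $H_n:=\|h_n\|_p^p$, extended by zero outside $[0,T]$. Then $\sum_nH_n=\|g\|^p_{H^1_{p,d}}$. Let $\eta_n(t):=2e^{2n}\exp(-2e^{2n}t)\mathbf 1_{t>0}$, which is a probability density, and let $*$ denote convolution in time. By \eqref{eq:BDG} and Jensen's inequality,
\begin{align*}
\E\Big(\sum_n\|\Lambda_nz_n(t)\|_p^p\Big)^{q/p}
&\leq N\,\E\Big(\sum_n\int_{\bR^d}(\eta_n*|h_n|_{\ell_2}^2)^{p/2}(t)\,dx\Big)^{q/p}\\
&\leq N\,\E\Big(\sum_n\eta_n*H_n(t)\Big)^{q/p}.
\end{align*}
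Let $M$ be the uncentred Hardy--Littlewood maximal operator on $\bR$. Since $\eta_n$ decreases on $(0,\infty)$, every $\phi\geq0$ satisfies
\[
\int\phi\sum_n\eta_n*H_n\,dt\leq\int M\phi\sum_nH_n\,dt .
\]
As $M$ is bounded on $L_{(q/p)'}(\bR)$, also if $q=p$, duality gives $\|\sum_n\eta_n*H_n\|_{L_{q/p}}\leq N\|\sum_nH_n\|_{L_{q/p}}$ for each $\omega$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Put $z:=\sum_nz_n$ and $y:=\sum_ne^{2n}z_n$. These sums are locally finite in $\cO$, and $dz=-y\,dt+g^k\,dw^k_t$. Each $z_n$ is supported in $\operatorname{supp}\zeta_n$. Bounded overlap and \eqref{eq:Lambda} therefore give
\[
\|Dz\|^p_{L_p(\cO)}+\|z/\rho\|^p_{L_p(\cO)}+\|\rho y\|^p_{L_p(\cO)}\leq N\sum_n\|\Lambda_nz_n\|_p^p .
\]
Recall Hardy's inequality $\|\varphi/\rho\|_{L_r(\cO)}\leq N\|D\varphi\|_{L_r(\cO)}$ for $\varphi\in\mathring W^1_r(\cO)$ and $1<r<\infty$ \cite{Kuf1980}. With $r=p'$ it yields $\|h\|_{W^{-1}_p}\leq N\|\rho h\|_{L_p(\cO)}$. By Lemmas~\ref{lem:OU} and~\ref{lem:basic}(ii), the process $F:=f+y+a^{ij}z_{x^ix^j}$ thus satisfies
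\[
\|F\|_{L_q(\Omega_T;W^{-1}_p)}+\|z\|_{\bH^{0,q}_{p,d-p}}\leq N\big(\|f\|_{\bH^{0,q}_{p,d+p}}+\|g\|_{\bH^{1,q}_{p,d}}\big).
\]
Let $v$ solve \eqref{eq:det} pathwise. It is predictable, being the weak limit in $L_2(\Omega_T;\mathring W^1_2)$ of its Galerkin approximations. Lemma~\ref{lem:det} and Hardy's inequality bound $\|v\|_{\bH^{0,q}_{p,d-p}}$ by $N\|F\|_{L_q(\Omega_T;W^{-1}_p)}$. Now $u:=v+z$ solves \eqref{eq:main}, and Theorem~\ref{thm:lift} with $\gamma_0=0$ gives the asserted regularity and estimate.

By Lemma~\ref{lem:basic}(i) and (ii), the difference of two solutions has paths in $L_2(0,T;\mathring W^1_2(\cO))$. These solve \eqref{eq:det} with $F=0$, so they vanish by the energy identity.
\end{proof}

\section{H\"older--Sobolev regularity of elements of $\frH^{\gamma,q}_{p,\theta}(G,T)$}\label{sec:Hoelder}

In this section $G$ is any bounded domain. Fix $p,q\in[2,\infty)$ and $\gamma,\theta\in\bR$, and set
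\[
X_s:=H^{\gamma-s}_{p,\theta-p+sp}(G),\qquad s\in[0,2].
\]
For $u\in\frH^{\gamma,q}_{p,\theta}(G,T)$, the processes $u$, $\bS^ku$ and $\bD u$ take values in $X_0$, $X_1$ and $X_2$, respectively, and $u(0)\in X_{2/q}$. By \eqref{eq:norm},
\begin{equation}\label{eq:Xs}
\|v\|^p_{X_s}=\sum_nb_n\|\Lambda_n^{\gamma-s}(\zeta_nv)\|_p^p,\qquad b_n:=e^{-n(\gamma p+\theta-p-d)} .
\end{equation}
The weights $b_n$ do not depend on $s$. In particular, $X_s\hookrightarrow X_{s'}$ for $s\leq s'$, by \eqref{eq:Lambda} and $n\geq n_0$.

\begin{thm}\label{thm:Hoelder}
Let $2/q<\bar\beta<\beta\leq1$ and $\kappa:=\bar\beta/2-1/q$. Then every $u\in\frH^{\gamma,q}_{p,\theta}(G,T)$ satisfies
\begin{align}
\E[u]^q_{C^\kappa([0,T];X_\beta)}&\leq NT^{(\beta-\bar\beta)q/2}R(u),\label{eq:H1}\\
\E\|u\|^q_{C^\kappa([0,T];X_\beta)}&\leq NT^{(\beta-\bar\beta)q/2}R(u)+N\,\E\|u(0)\|^q_{X_\beta},\label{eq:H2}
\end{align}
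with $N$ independent of $u$ and $T$.
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{lem:split}
Let $\beta\in[0,1]$, and let $v=v_1+v_2$ with $v\in X_0$, $v_1\in X_1$ and $v_2\in X_2$. Then, with $N$ independent of $\varepsilon>0$,
\[
\varepsilon^{-\beta}\|v\|_{X_\beta}\leq N\big(\|v\|_{X_0}+\varepsilon^{-1}\|v_1\|_{X_1}+\varepsilon^{-2}\|v_2\|_{X_2}\big).
\]
\end{lemma}

\begin{proof}
Put $B:=\varepsilon\Lambda_n$ and $M_s:=B^s(1+B^2)^{-1}$ for $s\in[0,2]$. The symbol of $M_s$ is $m(\varepsilon\lambda(\xi))$, where $m(r)=r^s/(1+r^2)$ and $\lambda(\xi)=(e^{2n}+|\xi|^2)^{1/2}$. Since $|r^lm^{(l)}(r)|\leq N(l)$ and $|D^l\lambda|\leq N(l)\lambda^{1-l}$, its derivatives of order $l$ are bounded by $N(l)|\xi|^{-l}$. By Mikhlin's theorem, $M_s$ is bounded on $L_p$, uniformly in $\varepsilon$ and $n$.

Whenever $\phi=\phi_1+\phi_2$, we have $(1+B^2)\phi=B^2\phi+\phi_1+\phi_2$, and hence
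\[
B^{-\beta}\phi=M_{2-\beta}\,\phi+M_{1-\beta}\,B^{-1}\phi_1+M_{2-\beta}\,B^{-2}\phi_2 .
\]
Apply this to $\phi=\Lambda_n^\gamma(\zeta_nv)$ and $\phi_l=\Lambda_n^\gamma(\zeta_nv_l)$, $l=1,2$. Take $p$-th powers of the $L_p$-norms and sum with the weights $b_n$ of \eqref{eq:Xs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hoelder}]
For $0\leq t<t+h\leq T$ we have $u(t+h)-u(t)=v_1+v_2$ almost surely, where
\[
v_1=\int_t^{t+h}\bS^ku\,dw^k_s,\qquad v_2=\int_t^{t+h}\bD u\,ds .
\]
By \eqref{eq:BDG} and Jensen's inequality,
\[
\E\|h^{-1/2}v_1\|^q_{X_1}+\E\|h^{-1}v_2\|^q_{X_2}\leq\frac Nh\int_t^{t+h}\E\big(\|\bS u\|^q_{X_1(\ell_2)}+\|\bD u\|^q_{X_2}\big)\,ds .
\]
Use Lemma~\ref{lem:split} with $\varepsilon=h^{1/2}$ and integrate in $t$. This gives
\[
\E\int_0^{T-h}\|u(t+h)-u(t)\|^q_{X_\beta}\,dt\leq Nh^{\beta q/2}R(u).
\]
Multiplying by $h^{-1-\bar\beta q/2}$ and integrating over $h\in(0,T)$, we obtain
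\begin{equation}\label{eq:Slob}
\E\,I\leq NT^{(\beta-\bar\beta)q/2}R(u),\qquad
I:=\int_0^T\!\!\int_0^T\frac{\|u(t)-u(s)\|^q_{X_\beta}}{|t-s|^{1+\bar\beta q/2}}\,ds\,dt .
\end{equation}

We now use Sobolev's embedding for Banach space valued functions on an interval \cite{Sim1990}. Since $1/q<\bar\beta/2<1$, a function in $L_q(0,T;X_\beta)$ with $I<\infty$ agrees almost everywhere with a function $\tilde u$ satisfying $[\tilde u]^q_{C^\kappa([0,T];X_\beta)}\leq NI$. By scaling, $N$ does not depend on $T$. Almost surely, $(u(t),\varphi)$ is continuous in $t$ for all $\varphi$ in a countable dense subset of $C_0^\infty(G)$. Thus $u(t)=\tilde u(t)$ for all $t$, and \eqref{eq:Slob} yields \eqref{eq:H1}.

If $T\leq1$, then $\|u(t)\|_{X_\beta}\leq\|u(0)\|_{X_\beta}+[u]_{C^\kappa}$. If $T>1$, averaging over an interval of length one containing $t$ gives $\|u(t)\|_{X_\beta}\leq N\|u\|_{L_q(0,T;X_0)}+[u]_{C^\kappa}$. In both cases \eqref{eq:H2} follows from \eqref{eq:H1}.
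\end{proof}

\begin{remark}
Since $\|v\|_{X_\beta}\sim\|\psi^{\beta-1}v\|_{H^{\gamma-\beta}_{p,\theta}(G)}$, Theorem~\ref{thm:Hoelder} is \cite[Theorem~5.1]{CKLL} without the assumptions that $G$ be Lipschitz, $\gamma\in\bN$ and $p\leq q$. In the second estimate there, the power of $T$ also multiplies the initial value. A process constant in time shows that this cannot hold as $T\to0$, and \eqref{eq:H2} is the correct form. The statement of \cite[Theorem~7.4]{CKLL} is not affected.
\end{remark}

\section{Besov spaces and their relation to weighted Sobolev spaces}\label{sec:Besov}

Let $\alpha,\tau>0$ and fix an integer $r>\alpha$. Write $\Delta_h^rv(x):=\sum_{l=0}^r(-1)^{r-l}\binom rlv(x+lh)$, and let $\cO_h$ be the set of those $x$ for which $x,x+h,\ldots,x+rh\in\cO$. As in \cite[Definition~6.1]{CKLL}, the space $B^\alpha_{\tau,\tau}(\cO)$ is defined by the quasi-norm
\[
\|v\|_{B^\alpha_{\tau,\tau}(\cO)}:=\|v\|_{L_\tau(\cO)}+\Big(\int_0^\infty t^{-\alpha\tau}\sup_{|h|<t}\|\Delta^r_hv\|^\tau_{L_\tau(\cO_h)}\frac{dt}t\Big)^{1/\tau}.
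\]
With $m:=\min\{1,\tau\}$, the $m$-th power of each of the two terms is countably subadditive for pointwise convergent sums.

The following is \cite[Theorem~6.9]{CKLL}, where $p\geq2$ is assumed.

\begin{thm}\label{thm:embed}
Let $p\in(1,\infty)$ and $\gamma,\nu>0$. Then
\[
H^\gamma_{p,d-\nu p}(\cO)\hookrightarrow B^\alpha_{\tau,\tau}(\cO),\qquad\frac1\tau=\frac\alpha d+\frac1p,\qquad\text{for all }\ 0<\alpha<\min\Big\{\gamma,\ \nu\frac d{d-1}\Big\}.
\]
\end{thm}

\begin{proof}
By lowering $\gamma$ we may assume $\alpha<\gamma<r$. Let $\|u\|_{H^\gamma_{p,d-\nu p}(\cO)}=1$, and extend $u_n:=\zeta_nu$ by zero to $\bR^d$. By \eqref{eq:norm},
\[
\|\Lambda_n^\gamma u_n\|_p\leq e^{n(\gamma-\nu)} .
\]
The standard embedding $H^\gamma_p\hookrightarrow B^\gamma_{p,\infty}(\bR^d)$ says that $\|\Delta_h^rv\|_p\leq N\min\{1,|h|\}^\gamma\|v\|_{H^\gamma_p}$. After scaling, this becomes $\|\Delta^r_hv\|_p\leq N\min\{e^{-n},|h|\}^\gamma\|\Lambda_n^\gamma v\|_p$. Together with \eqref{eq:Lambda} we get
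\[
\|u_n\|_p\leq e^{-n\nu},\qquad\|\Delta_h^ru_n\|_p\leq Ne^{-n\nu}\min\{1,e^n|h|\}^\gamma .
\]

The function $\Delta_h^ru_n$ is supported in $r+1$ translates of $\operatorname{supp}\zeta_n$. By \eqref{eq:layer}, its support has measure at most $Ne^{-n}$, whatever $h$ is. The same holds for $u_n$. Since $1/\tau-1/p=\alpha/d$, H\"older's inequality gives
\[
\|u_n\|_\tau\leq Ne^{-n(\nu+\alpha/d)},\qquad\|\Delta_h^ru_n\|_\tau\leq Ne^{-n(\nu+\alpha/d)}\min\{1,e^n|h|\}^\gamma .
\]
As $0<\alpha<\gamma$, we have $\int_0^\infty t^{-\alpha\tau}\min\{1,e^nt\}^{\gamma\tau}\,dt/t=Ne^{n\alpha\tau}$. Therefore, for $n\geq n_0$,
\[
\|u_n\|_{B^\alpha_{\tau,\tau}(\cO)}\leq Ne^{-n\delta},\qquad\delta:=\nu-\alpha\,\frac{d-1}d>0 .
\]
Finally, $u=\sum_nu_n$ pointwise in $\cO$, so $\|u\|^m_{B^\alpha_{\tau,\tau}(\cO)}\leq N\sum_{n\geq n_0}e^{-n\delta m}<\infty$.
\end{proof}

\section{H\"older--Besov regularity for elements of $\frH^{\gamma,q}_{p,\theta}(\cO,T)$ and consequences for SPDEs}\label{sec:HB}

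We can now prove the main theorem. For $\gamma\in\bN$ and $p\leq q$ it is \cite[Theorem~7.4]{CKLL}, where our $\gamma$ is written $\gamma+2$. The dependence on $T$ is also the same.

\begin{thm}\label{thm:main}
Let $\cO\subseteq\bR^d$ be a bounded Lipschitz domain, $p,q\in[2,\infty)$, $\gamma,\theta\in\bR$ and $\nu:=1+(d-\theta)/p$. Suppose that
\[
\frac2q<\bar\beta<\min\{1,\nu\},\qquad0<\alpha<\min\Big\{\gamma-\bar\beta,\ (\nu-\bar\beta)\frac d{d-1}\Big\},\qquad\frac1\tau=\frac\alpha d+\frac1p .
\]
Then every $u\in\frH^{\gamma,q}_{p,\theta}(\cO,T)$ satisfies
\begin{align*}
\E[u]^q_{C^{\bar\beta/2-1/q}([0,T];B^\alpha_{\tau,\tau}(\cO))}&\leq N(T)\,R(u),\\
\E\|u\|^q_{C^{\bar\beta/2-1/q}([0,T];B^\alpha_{\tau,\tau}(\cO))}&\leq N(T)\,\|u\|^q_{\frH^{\gamma,q}_{p,\theta}(\cO,T)},
\end{align*}
where $N(T)=N\max\{1,T^{(1-\bar\beta)q/2}\}$ and $N$ is independent of $u$ and $T$.
\end{thm}

\begin{proof}
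Choose $\beta\in(\bar\beta,\min\{1,\nu\})$ so close to $\bar\beta$ that the condition on $\alpha$ still holds with $\beta$ in place of $\bar\beta$. By Theorem~\ref{thm:embed},
\[
X_\beta=H^{\gamma-\beta}_{p,d-(\nu-\beta)p}(\cO)\hookrightarrow B^\alpha_{\tau,\tau}(\cO).
\]
Both estimates now follow from Theorem~\ref{thm:Hoelder}, because $X_{2/q}\hookrightarrow X_\beta$ and $T^{(\beta-\bar\beta)q/2}\leq\max\{1,T^{(1-\bar\beta)q/2}\}$.
\end{proof}

For solutions of \eqref{eq:main} we obtain both parts of \cite[Theorem~7.5]{CKLL}, for real $\gamma$ and under weaker assumptions on the data.

\begin{thm}\label{thm:SPDE}
In the setting of Theorem~\ref{thm:solv}, let
\[
\frac2q<\bar\beta<1,\qquad0<\alpha<\min\Big\{\gamma+2-\bar\beta,\ (1-\bar\beta)\frac d{d-1}\Big\},\qquad\frac1\tau=\frac\alpha d+\frac1p .
\]
Then the solution $u$ of \eqref{eq:main} satisfies
\[
\E\|u\|^q_{C^{\bar\beta/2-1/q}([0,T];B^\alpha_{\tau,\tau}(\cO))}\leq N\big(\|f\|^q_{\bH^{\gamma,q}_{p,d+p}(\cO,T)}+\|g\|^q_{\bH^{\gamma+1,q}_{p,d}(\cO,T;\ell_2)}\big),
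\]
with $N$ independent of $f$ and $g$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\theta=d$ and with $\gamma+2$ in place of $\gamma$, and then Theorem~\ref{thm:solv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cio2014} P.~A. Cioica, \emph{Besov regularity of stochastic partial differential equations on bounded Lipschitz domains}, dissertation, Philipps-Universit\"at Marburg, 2014.

\bibitem{CDK2011} P.~A. Cioica, S.~Dahlke, S.~Kinzel, F.~Lindner, T.~Raasch, K.~Ritter, and R.~L. Schilling, \emph{Spatial Besov regularity for stochastic partial differential equations on Lipschitz domains}, Studia Math. \textbf{207} (2011), 197--234.

\bibitem{CKLL} P.~A. Cioica, K.-H. Kim, K.~Lee, and F.~Lindner, \emph{On the $L_q(L_p)$-regularity and Besov smoothness of stochastic parabolic equations on bounded Lipschitz domains}, Electron. J. Probab. \textbf{18} (2013), no.~82, 1--41; arXiv:1301.1180.

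\bibitem{DD1997} S.~Dahlke and R.~A. DeVore, \emph{Besov regularity for elliptic boundary value problems}, Comm. Partial Differential Equations \textbf{22} (1997), 1--16.

\bibitem{DPZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, Cambridge University Press, 1992.

\bibitem{DeV1998} R.~A. DeVore, \emph{Nonlinear approximation}, Acta Numer. \textbf{7} (1998), 51--150.

\bibitem{DK2011} H.~Dong and D.~Kim, \emph{$L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 357--389.

\bibitem{FS1971} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{HSS} M.~Hansen, B.~Scharf, and C.~Schneider, \emph{Relations between Kondratiev spaces and refined localization Triebel--Lizorkin spaces}, arXiv:2404.17359.

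\bibitem{HS} M.~Hansen and C.~Schneider, \emph{Refined localization spaces, Kondratiev spaces with fractional smoothness and extension operators}, arXiv:2405.06316.

\bibitem{Hor1960} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{JK1995} D.~Jerison and C.~E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{Kim2014} K.-H. Kim, \emph{A weighted Sobolev space theory of parabolic stochastic PDEs on non-smooth domains}, J. Theoret. Probab. \textbf{27} (2014), 107--136.

\bibitem{Kry2000} N.~V. Krylov, \emph{SPDEs in $L_q((0,\tau],L_p)$ spaces}, Electron. J. Probab. \textbf{5} (2000), no.~13, 1--29.

\bibitem{Kry2001} N.~V. Krylov, \emph{Some properties of traces for stochastic and deterministic parabolic weighted Sobolev spaces}, J. Funct. Anal. \textbf{183} (2001), 1--41.

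\bibitem{Kuf1980} A.~Kufner, \emph{Weighted Sobolev spaces}, Teubner, Leipzig, 1980.

\bibitem{Lot2000} S.~V. Lototsky, \emph{Sobolev spaces with weights in domains and boundary value problems for degenerate elliptic equations}, Methods Appl. Anal. \textbf{7} (2000), 195--204.

\bibitem{NVW2007} J.~M.~A.~M. van Neerven, M.~C. Veraar, and L.~Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. \textbf{35} (2007), 1438--1478.

\bibitem{She2005} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier \textbf{55} (2005), 173--197.

\bibitem{Sim1990} J.~Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. \textbf{157} (1990), 117--148.

\bibitem{Woo2007} I.~Wood, \emph{Maximal $L^p$-regularity for the Laplacian on Lipschitz domains}, Math. Z. \textbf{255} (2007), 855--875.

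\end{thebibliography}
\end{document}
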